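\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\term}{\mathcal L}
\newcommand{\ch}{\mathbf C}
\newcommand{\cl}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Base}{\mathrm{Base}}
\newcommand{\Frame}{\mathrm{Frame}}
\newcommand{\Plug}{\mathrm{Plug}}

\title{Exact Ordinal Bounds on Termination Time in Pushdown VASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pushdown vector addition systems with states (PVASS) model recursive programs with counters. We determine where their worst-case termination time lies in the fast-growing hierarchy $(F_\alpha)$. First, we prove a gap theorem at every ordinal $2\le\alpha<\omega^\omega$: a termination time that is not bounded by a function of the levels below $\alpha$ is at least $F_\alpha(n^\varepsilon)$. Hence every terminating PVASS is either polynomial, or runs in time between $F_\alpha(n^\varepsilon)$ and a finite iterate of $F_\alpha$ for a unique $\alpha$. Second, we show that this ordinal is computable. In particular, the termination time is either primitive recursive or at least Ackermannian, and one can decide which. The results hold for all PVASS, and also for the counter values returned by completed calls. Such a classification was known for systems without a stack, where only finite levels occur.
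\end{abstract}

\section{Introduction}

A pushdown vector addition system with states (PVASS) has a finite control, a stack, and $d$ counters over $\N$. Transitions add fixed integers to the counters and cannot test them for zero. Without the stack one obtains a VASS, the usual abstraction of a program with loops. The stack adds procedures and recursion.

The \emph{termination complexity} $\term(n)$ is the maximal length of a computation from a configuration of size at most $n$. Br\'azdil, Chatterjee, Ku\v cera, Novotn\'y, Velan and Zuleger~\cite{BCK} began the complete asymptotic analysis of $\term$ for VASS, and asked whether it extends to other program models. For VASS the possible levels of growth are now known. Ku\v cera, Leroux and Velan~\cite{KLV} proved that $\term$ either belongs to a given Grzegorczyk class or grows at least like the generator of the next one.

With recursion, every $F_\alpha$ with $\alpha<\omega^\omega$ becomes weakly computable~\cite{LPSS}. Worst-case bounds for the whole model are known~\cite{LPS}. They do not tell how fast a given system grows, nor whether growth rates between the levels are possible.

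\medskip\noindent\textbf{Our contribution.} We answer both questions for all PVASS.

\emph{Gaps.} For $2\le\alpha<\omega^\omega$, either $\term$ is bounded by a function of the levels below $\alpha$, or $\term(n)\ge F_\alpha(n^\varepsilon)$ for some $\varepsilon>0$ and all large $n$. For example, $\term$ is elementary or at least a tower of height $n^\varepsilon$, and it is primitive recursive or at least Ackermannian.

\emph{Exact levels.} A terminating PVASS that is not polynomial has a unique level $\alpha$ with
\[F_\alpha(n^\varepsilon)\le\term(n)\le F_\alpha^{(c)}(n),\]
where $F^{(c)}$ is the $c$-th iterate.

\emph{Completeness.} The level and the constants are computable.

We do not bound the running time of the algorithm or determine the degree in the polynomial case. For VASS, the algorithm of~\cite{KLV} runs in polynomial time.

\paragraph{Motivation and Illustration of our Results.}
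Consider the following procedures over counters $x,a_0,\dots,a_e$, where $e\ge1$. They follow the style of~\cite{LPS}.
\begin{align*}
R&\to W\ \mid\ (a_0{-}1)\,R\,R\,(a_0{+}1)\ \mid\ (a_i{-}1)\,W\,N_{i-1}\,(a_i{+}1)\qquad(1\le i\le e)\\
N_i&\to R\ \mid\ (x{-}1,\,a_i{+}1)\,N_i\,(x{+}1,\,a_i{-}1)\\
W&\to\varepsilon\ \mid\ (x{-}1)\,W\,(x{+}2)
\end{align*}
Every call restores the $a_i$, and $(a_e,\dots,a_0)$ decreases lexicographically along nested calls of $R$, so the system terminates. The procedure $W$ doubles $x$. The second rule for $R$ composes a function with itself, and the third diagonalizes. The level is therefore at least $\omega^e$, so no ordinal below $\omega^\omega$ bounds all levels.

The procedures $N_i$ show what is new compared with VASS. A call can raise a counter for a while, and must then pay it back before returning. In general, the ability to pay depends on exact linear relations between quantities of very different magnitudes. Knowing which counters are large is not enough, and our proof keeps track of these relations.

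\medskip\noindent\textbf{Related Work.}
\emph{Results on VASS.} Polynomial termination was settled by Leroux~\cite{Ler}, Zuleger~\cite{Zul}, and Ajdar\'ow and Ku\v cera~\cite{AK}. A probabilistic extension is studied in~\cite{Ajd}. The closest predecessor of our theorem is~\cite{KLV}. Lemma~\ref{lem:rev} is a version, for trees, of the alternative between ranking functions and compensating cycles in~\cite{KS,BCK}.

\emph{Results on PVASS.} Leroux, Praveen, Schnoebelen and Sutre~\cite{LPSS} prove a gap between bounded and linear growth for weakly computable functions. Guttenberg, Keskin and Meyer~\cite{GKM} prove that reachability is decidable. Three of our tools also appear in their work: decomposition along rarely used rules, derivation trees of logarithmic height, and induction on the set of unconstrained counters. Lemma~\ref{lem:asm} adapts the usual argument for continuous systems~\cite{FH,BMTZ}. Measuring growth by cuts in models of arithmetic goes back to Kirby and Paris~\cite{KP}.

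\section{Preliminaries}

We write $|v|$ for the maximum norm and $\one_J$ for the indicator vector of a set $J$ of counters. Roots and quotients are rounded when an integer is needed.

\paragraph{Fast-growing functions.}
For $x\ge2$ let $F_1(x)=x^2$ and $F_2(x)=2^x$. For $\beta\ge1$ put $F_{\beta+1,j}=F_\beta^{(j)}$. A limit ordinal below $\omega^\omega$ has the form $\alpha=\gamma+\omega^e$, where $e\ge1$ and $\gamma$ is a multiple of $\omega^e$. We then put
\[\gamma'=\max(\gamma,2),\qquad F_{\alpha,j}=F_{\gamma'+\omega^{e-1}j}.\]
For $\alpha\ge3$ let $F_\alpha(x)=F_{\alpha,x}(x)$. The functions bounded by some $F_{\alpha,j}$ are those with a polynomial bound if $\alpha=2$, an elementary bound if $\alpha=3$, and a primitive recursive bound if $\alpha=\omega$.

We use three routine facts. Each $F_\delta$ is increasing. We have $F_\delta\le F_{\delta+\eta}$ if no exponent in the Cantor normal form of $\eta$ exceeds the least exponent of $\delta$. Finally, $F_\beta(x)^x\le F_\beta(x^2)$ for $\beta\ge2$.

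\subsection{Syntax and semantics of PVASS}

A transition of a PVASS changes the control state, may push or pop a symbol, and adds a vector of $\Z^d$ to the counters. It is enabled only if the result is non-negative.

As in~\cite{LPSS}, we work with \emph{grammars}. Their rules have the form $X\to a\,Y_1\cdots Y_k$ with $a\in\Z^d$ and $k\le2$. A derivation tree spells a word of vectors, whose sum is its \emph{effect}. A \emph{run} is a tree together with a start vector $x\in\N^d$ from which all partial sums stay non-negative. Its \emph{ends} are $(x,y)$, where $y$ is the final vector. Every subtree of a run is again a run.

A \emph{context} is a tree with one unexpanded leaf, the \emph{hole}. The path from the root to the hole is the \emph{spine}, and the subtrees hanging off it are the \emph{side trees}. A run of a context has ends $(x,x',y',y)$: the word left of the hole leads from $x$ to $x'$, and the word right of it from $y'$ to $y$. Its \emph{left gain} is $x'-x$, its \emph{right gain} is $y'-y$, and its effect is their difference. A \emph{pump} is a context whose root and hole have the same label.

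Adding a non-negative vector, called \emph{slack}, throughout a run gives a run. The two sides of a context may receive different slack. Reversing all words and negating all vectors gives the \emph{mirror image} of a grammar. All notions below are symmetric under this operation.

The \emph{rule graph} has the nonterminals as vertices, and an edge from $X$ to $Y$ for every occurrence of $Y$ in a rule for $X$. Its strongly connected components are called \emph{components}. A subgraph is \emph{branching} if it contains both edges of some rule. A \emph{star} is a component $\{X\}$ whose only recursive rule is $X\to XX$. A \emph{$\Gamma$-context} is a context whose spine lies in the subgraph $\Gamma$.

\subsection{Termination Complexity of PVASS}

The size of a configuration is the maximum of its stack height and its counters. We let $\term(n)$ be the supremum of the lengths of computations from configurations of size at most $n$. The PVASS is \emph{terminating} if $\term(n)$ is always finite.

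For a grammar with a start symbol and a distinguished counter $i$, let
\[g(n)=\sup\{y(i)\mid\text{some run from the start symbol has ends $(x,y)$ with }|x|\le n\}.\]
Termination complexity is a special case. Add a counter $i$ that counts steps. Add also an initial phase that chooses a state and pushes an arbitrary stack while decrementing another new counter. The update sequences of all finite paths of the underlying pushdown automaton form a context-free language. A grammar for it has $g(n)=\term(n)+n$.

\section{Classification of Termination Time}\label{sec:class}

\begin{theorem}\label{thm:main}
For every terminating PVASS, either $\term$ is bounded by a polynomial, or there are a unique ordinal $2\le\alpha<\omega^\omega$ and a constant $c$ such that
\[F_\alpha(n^{1/c})\le\term(n)\le F_\alpha^{(c)}(n)\qquad\text{for all large }n.\]
It is decidable which case holds, and $\alpha$ and $c$ are computable.
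\end{theorem}

This follows from a gap theorem that does not assume termination.

\begin{theorem}\label{thm:gap}
For every grammar and every $2\le\alpha<\omega^\omega$, exactly one of the following holds for some $c\ge1$.
\begin{itemize}
\item[$(A_c)$] $g(n)\le F_{\alpha,c}(n)$ for all $n\ge2^c$.
\item[$(B_c)$] $g(n)\ge F_\alpha(n^{1/c})$ for all $n\ge2^c$.
\end{itemize}
One can decide which, and compute $c$.
\end{theorem}

\noindent\textbf{Intuition:} If every $(A_c)$ fails, some nonstandard run has an output out of reach of all $F_{\alpha,j}$ applied to its input. We record the signs and the orders of magnitude of finitely many linear functions of its ends. We then show that the same pattern occurs with any prescribed magnitudes that are at most $F_\alpha$ apart. The induction needs several magnitudes at once.

\paragraph{Chains and scales.}
Fix two nonstandard models of Peano arithmetic (PA), the \emph{source} model and the \emph{target} model. Grammars, linear forms and constants are standard. Runs may be coded in either model. A set is \emph{internal} if it is definable with parameters. We write $O(t)$ for a quantity bounded by a standard multiple of $t$, and $o(t)$ for one below $t/c$ for all standard $c$. An $O(\cdot)$ bound that holds for each member of an internal finite family is uniform, because the worst ratio is attained.

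A \emph{cut} is a proper initial segment of the source model that contains $\N$ and is closed under squaring. Numbers outside it are \emph{beyond} it. We often use \emph{overspill}: an internal property of all elements of a cut also holds for some number beyond it. A cut $C\supsetneq D$ is \emph{$\alpha$-closed over} $D$ if it is closed under $F_{\alpha,j}$ for all $j\in D$.

A \emph{chain} of length $r\ge0$ consists of cuts $C_0,\dots,C_{r-1}$ with standard \emph{labels} $\omega^\omega>\alpha_0>\dots>\alpha_{r-1}\ge2$, where $C_l$ is $\alpha_l$-closed over $C_{l-1}$ and $C_{-1}=\N$. The \emph{order} of a number $a$ is the least $l\ge0$ with $|a|\in C_l$, or $r$ if there is none.

A \emph{scale} for the chain is a tuple $t=(t_0,\dots,t_r)$ of nonstandard target numbers such that
\[t_l^{\,c}\le t_{l+1}\le F_{\alpha_l}(t_l^{1/c})\qquad\text{for all $l<r$ and all standard $c$.}\]
A scale remains a scale if an entry is changed by a bounded factor or replaced by its square root.

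\paragraph{Shapes and good runs.}
A \emph{shape} is a tuple $v=(v_1,\dots,v_r)$ of standard rational vectors. We put $v(t)=\sum_l t_lv_l$. For a linear form $h$, the order of $h(v)$ is the largest $l$ with $h(v_l)\ne0$, or $0$ if there is none. Its sign is the sign of that $h(v_l)$.

Let $H$ be a finite set of rational linear forms that includes the coordinates. A shape $v$ \emph{matches} a source vector $z$ if, for every $h\in H$, the values $h(v)$ and $h(z)$ have the same order, and also the same sign when this order is positive.

A source run with ends $z$ is \emph{good} for the chain if the following holds for every matching shape $v$ and every scale $t$. There is a target run with ends $v(t)+o(t_0)$ and size $O(t_r)$, which has the same root and hole labels as the source run and uses only rules that occur in it. The set $H$ will depend only on the grammar, these labels, and this set of rules.

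\begin{lemma}\label{lem:shape}
For every $H$ and every rational linear map $\pi$ there is a finite $H'$ with the following property. For all chains and all $z$, every shape matching $\pi(z)$ for $H'$ is the image of a shape matching $z$ for $H$. In particular, matching shapes exist.
\end{lemma}

The proof is in the appendix. By the lemma, goodness is preserved, with a new set $H$, when we apply a rule to good runs, fill a good context with a good run, delete counters, or add untouched counters. Mismatches of size $o(t_0)$ between target runs are repaired by slack. Goodness is also preserved by adding slack, and one enlargement of $H$ serves for all amounts of slack.

\begin{theorem}\label{thm:transfer}
Every source run of a tree is good for every chain.
\end{theorem}

Sections~\ref{sec:comp}--\ref{sec:lim} prove Theorem~\ref{thm:transfer}. We first derive the other two theorems.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:gap}.}
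The two cases exclude each other, since $F_\alpha(n^{1/c})$ eventually exceeds every $F_{\alpha,j}(n)$. Both statements become weaker as $c$ grows.

Suppose that PA proves no $(A_c)$. By compactness, some nonstandard model satisfies none of them. Take it as the source model. By overspill there are nonstandard $c$ and $n$ and a run with $|x|\le n$ and $y(i)>F_{\alpha,c}(n)$. The numbers bounded by $F_{\alpha,j}(n)$ for some standard $j$ form an $\alpha$-closed cut over $\N$. For this one-cut chain, a matching shape has start vector $0$ and a positive $i$-th final coordinate.

Take any nonstandard model of PA as the target. If it satisfied no $(B_c)$, overspill would give nonstandard $c$ and $n$ with $g(n)<F_\alpha(n^{1/c})$. Put $\nu=\min(c/2,\log\log n)$. Then $(n,F_\alpha(n^{1/\nu}))$ is a scale, and Theorem~\ref{thm:transfer} gives $g(n)\ge F_\alpha(n^{1/(2\nu)})$, a contradiction. So every model of PA satisfies some $(B_c)$. By compactness, PA proves one of them.

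Thus PA proves some $(A_c)$ or some $(B_c)$. It is sound, so a search through its proofs decides the case and finds $c$. \qed

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
We use one result of Leroux, Praveen and Sutre~\cite{LPS}. Their bound on controlled bad nested words gives, for every terminating PVASS, an ordinal $\delta<\omega^\omega$ with $\term(n)\le F_\delta(n)$ for all large $n$.

Hence there is a least ordinal at which case $(A)$ holds. It is not a limit, since a bound $F_\delta$ gives case $(A)$ at $\delta+1$. If it is $2$, then $\term$ is polynomially bounded. Otherwise it is $\alpha+1$ with $\alpha\ge2$, and case $(B)$ holds at $\alpha$. To find $\alpha$, enumerate the ordinals below $\omega^\omega$ and apply Theorem~\ref{thm:gap} to $\alpha$ and $\alpha+1$. \qed

\section{Runs in One Component}\label{sec:comp}

Fix a component $S$. The \emph{junctions} of a run rooted in $S$ are the ends of its nodes labelled in $S$. Its \emph{lower trees} are the maximal subtrees rooted outside $S$. The run is \emph{flat} for a chain if each counter has the same order at all junctions.

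Fix a chain $\ch$ of length $r$ with last cut $D$, where $D=\N$ if $r=0$. Fix also a label $\alpha$ below those of $\ch$, and a number $a_0\notin D$. We consider three kinds of classes $\cl$ of cuts. Each class consists of the cuts that contain $a_0$ and satisfy one condition.
\begin{itemize}
\item[(S)] For $\alpha=\beta+1$: closure under $f^{(c)}$ for all $c\in D$. Here $f$ is a fixed, possibly nonstandard, iterate of $F_\beta$.
\item[(L)] For a limit $\alpha$: being $\alpha$-closed over $D$.
\item[(L$'$)] For a limit $\alpha$: closure under $F_{\delta+s}$ for all standard $s$. Here $\delta<\alpha$ is a fixed ordinal notation of the source model with $F_\delta\ge F_{\alpha,c}$ for all $c\in D$.
\end{itemize}
These classes have the following \emph{splitting property}. Let $a\in C\in\cl$ and $b\notin C$. Let $k\in D$ in case (S), and $k\in C$ otherwise. Then there is an internal sequence $a\le a_1<\dots<a_{k+1}\le b$ in which any two consecutive terms are separated by a cut of $\cl$.

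To see this, increase $a$ so that $a\ge a_0,k$, and use overspill. In case (S) we get $N\notin D$ with $f^{(N)}(a)\le b$, and we take steps $f^{(N/k)}$. In case (L) we get $j\notin D$ with $F_{\alpha,j+1}(a)\le b$, and we take steps $F_{\alpha,j}$. In case (L$'$) we get a nonstandard $s$ with $F_{\delta+s+1}(a)\le b$, and we take steps $F_{\delta+s}$.

The \emph{short family} of $\cl$ consists of the initial parts of $\ch$ and the chains $(\ch,C)$, where $C\in\cl$ has label $\alpha$. The \emph{family} of $\cl$ also contains all extensions of the chains $(\ch,C)$.

\begin{proposition}\label{prop:main}
Let $\cl$ be of kind (S) or (L). A run rooted in $S$ and flat for $\ch$ is good for the family of $\cl$ whenever its lower trees are. If $S$ is a star, the same holds for short families of kinds (L) and (L$'$).
\end{proposition}

Theorem~\ref{thm:transfer} follows by taking $\ch$ empty and treating the components from the bottom up. The proposition is proved first for stars. That case gives the next lemma, which is then used for the other components.

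\begin{lemma}\label{lem:ctx}
Consider a family of kind (S) or (L), or a short family of kind (L) or (L$'$). A context that is flat for $\ch$ along its spine is good whenever its side trees are. The target spine uses only edges of the source spine. This remains true with an extra counter that counts chosen edges of the spine.
\end{lemma}
\begin{proof}
Read the spine from the root to the hole as a path acting on $2d$ counters. Left words act on the first $d$ counters, and mirrored right words act on the others. A regular expression for these paths gives a grammar whose components above the side trees are stars or have no edges. The junctions of the stars are ends of spine nodes. The extra counter can be started at a value that makes it flat. Now apply Proposition~\ref{prop:main} for stars and Lemma~\ref{lem:shape}, by induction on the expression.
\end{proof}

\paragraph{The induction.}
We use lexicographic induction on the number of edges of $S$, the number of rules reachable from $S$, and $\alpha$. If $S$ is not branching, Lemmas~\ref{lem:shape} and~\ref{lem:ctx} suffice. So let $S$ be branching, and delete the rules that are not reachable from it.

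A \emph{source} is a run satisfying the hypotheses of the proposition. A source that misses a rule is good, by induction applied to the components of the smaller grammar. So is a context inside a source that misses a rule, by Lemma~\ref{lem:ctx}. From now on, $\rho$ is a source that uses every rule, and ``subtree'' means a subtree rooted in $S$.

In a star, a context is just a pair of sources, one on each side. Wherever we cite Lemma~\ref{lem:ctx} in the proof for a star, these two sources are already known to be good. So there is no circularity.

A \emph{leaf} is a node labelled in $S$ with no child labelled in $S$. We add a counter that counts leaves, started at a value that keeps the run flat, and we delete it at the end. Standard contexts let us change root and hole labels within $S$, fill a hole, or place a tree on either side of a hole. Each such operation changes the counters by $O(1)$. We use a bounded number of them without comment.

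\subsection{Pumps}

A vector of rule multiplicities is \emph{balanced} if it produces each nonterminal as often as it rewrites it. Let $K$ be the cone of effects of non-negative balanced rational vectors. Since $S$ is branching, a positive balanced vector exists. The effects of the positive ones form the relative interior $K^\circ$ of $K$. The effect of any tree or context lies within $O(1)$ of the span of $K$.

A run is \emph{deep} at a cut if the number of uses of every rule is beyond the cut. The next two lemmas are proved in the appendix.

\begin{lemma}[Padding]\label{lem:pad}
For $w\in K^\circ$ there is a constant $\kappa$ with the following property. Let $b$ lie in the span of $K$, and let $N\ge\kappa(|b|+1)$. In a target tree with $\Omega(N)$ leaves, one can insert pumps of total size $O(N)$ and total effect $Nw-b+O(1)$. Throughout the run, the resulting displacement of the counters lies within $O(1)$ of the segment from $0$ to $Nw-b$.

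The total effect is exactly $Nw-b$ if $N$ is an integer and $w$ and $b$ are effects of balanced integer vectors, the first of them positive.
\end{lemma}

\begin{lemma}[Steering]\label{lem:rev}
Let $\Gamma$ be a strongly connected branching subgraph of $S$. Let $B$ be a set of counters, and let $w\in K^\circ$ vanish on $B$. One of the following holds.
\begin{itemize}
\item[(i)] Some edge of $\Gamma$ occurs $O(c+1)$ times on the spine of every run of a $\Gamma$-context whose ends are at most $c$ on $B$.
\item[(ii)] $\Gamma$ is \emph{$B$-reversible}: at every vertex, the pairs of gains of $\Gamma$-pumps, restricted to $B$, form a group.
\end{itemize}
Stars satisfy (ii). In case (ii), one can nest inside any $\Gamma$-pump $\pi$ a \emph{steering} $\Gamma$-pump of size $O(m+1)$, on each side of which the counters of $B$ stay within $O(1)$ of a segment. There are two variants.
\begin{itemize}
\item[(a)] The combined left and right gains on $B$ are equal and non-negative. Here $m$ bounds, on $B$, the effect of $\pi$ and the negative parts of its gains.
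\item[(b)] The combined left gain on $B$ is non-negative, and the steering pump has effect in $\N w$. Here $m$ bounds the negative part of the left gain of $\pi$ on $B$.
\end{itemize}
\end{lemma}

\subsection{Directions}

Let $C\in\cl$. The \emph{cell} of a run with ends $z$ is the set of rational vectors $\omega$ such that, for $h\in H$, we have $h(\omega)=0$ if $|h(z)|\in C$, and $h(\omega)$ has the sign of $h(z)$ otherwise. It is a non-empty, relatively open cone. Its elements are the \emph{directions} of the run. We identify a pair $(x,y)$ with $(x,0,0,y)$.

If some rule is used only $k$ times in $\rho$, then $\rho$ splits into $O(k)$ good \emph{pieces}. Mark the nodes whose own rule or lower trees use that rule, any standard number of further nodes, and all least common ancestors of marked nodes. A marked node with its lower trees is good by Lemma~\ref{lem:shape}, unless it has two children in $S$, in which case it just joins two parts. The remaining parts are trees or contexts that miss the rule.

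The possible cells of such pieces form a finite set $\Sigma$. For runs that use all rules, we let $H$ consist of the coordinates and of the following functions of the effect: the equations and facet inequalities of $K$, and the set $H_\Sigma$ of Lemma~\ref{lem:asm} below. In particular, the directions of a deep run have their effect in $K^\circ$.

Let $t$ be a scale for $(\ch,C)$ and put $T=t_{r+1}$. If counter $j$ has order $l$ for $\ch$ at the junctions of $\rho$, put $\tau_j=t_l$. Let $B$ be the set of counters of order less than $r$. Let $J$ be the set of counters that are beyond $C$ at some junction. A vector is \emph{negligible} if each coordinate $j$ is $o(\tau_j)$.

Let $\omega=(x,x',y',y)$ be a non-negative rational vector.
\begin{itemize}
\item $\omega$ is \emph{fast} if, for every scale, some context of size $O(T)$ has ends $T\omega+(0,z,z,0)$ for some $z\ge0$, up to a negligible error.
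\item $\omega$ is \emph{available} if, for every scale and every shape $(v^{\rm in},v^{\rm out})$ matching $\rho$ for $\ch$, some context of size $O(T)$ has ends $T\omega+(v^{\rm in}(t),z,z,v^{\rm out}(t))+o(t_0)$ for some $z\ge0$.
\end{itemize}
Neither notion depends on $C$. A pair $(x,y)$ is fast or available \emph{with reserve} $J'$ if $(x,z,z,y)$ is so for some $z$ that is positive on $J'$.

Finally, a run is \emph{strongly good} for a chain if its matching shapes $v$ are realized by contexts with ends $(v^{\rm in}(t),z,z,v^{\rm out}(t))+o(t_0)$ of the following kind. For a standard $\varepsilon>0$ depending on $v$, we have $z(j)\ge\varepsilon t_l$ whenever counter $j$ has order $l\ge1$ at some junction.

In the next three lemmas we assume that all sources are good for $\ch$. This is justified after Lemma~\ref{lem:flat}. The first lemma is proved in the appendix.

\begin{lemma}\label{lem:av}
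\begin{itemize}
\item[(a)] The available vectors are closed under positive scaling, adding slack, nesting, and passing from $(x,z,z,y)$ to $(x,y,0,0)$ or $(0,0,x,y)$. So are the fast vectors.
\item[(b)] If a context or subtree of $\rho$ is good for $(\ch,C)$, its directions are available. Available vectors are fast.
\item[(c)] If $\rho$ is deep at $D$, fast vectors are available.
\item[(d)] If all directions of $\rho$ are available, then $\rho$ is good for $(\ch,C)$. If they are available with reserve $J$, it is strongly good.
\item[(e)] If a pair with effect in $K^\circ$ is fast, then so is every pair with effect in $K^\circ$ whose two supports contain those of the first pair.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:asm}
For every finite set $\Sigma$ of cells there is a finite set $H_\Sigma$ of linear functions of the effect with the following property. Let a subtree $\sigma$ of $\rho$ be assembled from $k\in C$ pieces, and let $J'$ be the set of counters beyond $C$ at an end of a piece. Take directions of $\sigma$ with respect to $H_\Sigma$ and the coordinates.
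\begin{itemize}
\item[(a)] Suppose the cells of the pieces at $C$ belong to $\Sigma$ and are available. Then every direction of $\sigma$, plus any positive slack on $J'$, is available.
\item[(b)] Suppose this holds at every cut of $\cl$, and the splitting property applies to $k$. Then every direction of $\sigma$ is available with reserve $J'$.
\end{itemize}
The same holds with ``fast'' in place of ``available''.
\end{lemma}
\begin{proof}
For $\Sigma'\subseteq\Sigma$, let $E(\Sigma')$ be the set of sums of effects of directions, one from each cell of $\Sigma'$. It is a relatively open polyhedral cone. Let $H_\Sigma$ consist of the equations and facet inequalities of all these cones.

(a) Let $\Sigma'$ be the set of cells that occur. Let $h$ be a form that is non-negative on $E(\Sigma')$, and hence on each of these cells. By Lemma~\ref{lem:shape}, the negative part of $h$ on each piece lies in $C$. So does the sum of these $k$ negative parts. A facet inequality is moreover positive on one of the cells, so it is positive and beyond $C$ on some piece. Hence every direction of $\sigma$ has its effect in $E(\Sigma')$.

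Write this effect as a sum of effects of directions of pieces. Adding slack turns each of these directions into a pair supported on $J'$. Scale the pairs by $1/N$ and run them in turn, $N$ times. For a large standard $N$, the given slack suffices.

(b) Choose $a\in C$ and $b\notin C$ such that every cut between them contains $k$ and gives the same cell of $\sigma$ and the same $J'$. There are $O(k)$ relevant values of forms on the pieces and on the subtrees assembled from them. By the splitting property, some interval between $a$ and $b$ contains none of these values and is crossed by a cut of $\cl$. Replace $C$ by this cut.

The cell and the set $J'$ of each such subtree are now internal functions of the subtree, with finitely many possible values. So if the claim fails, it fails for a minimal subtree. Take a direction matching simultaneously this subtree and its immediate constituents. Composing the constituents gives, for each $j\in J'$, a direction $\omega_j$ of the subtree that is available with reserve $\{j\}$.

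Let $\omega$ be any direction of the subtree. For small $\varepsilon$, the vector $\omega-\varepsilon\sum_j\omega_j$ is again a direction. Nest the $\varepsilon\omega_j$, and run this remainder in the hole by (a), using the reserves as slack. Thus $\omega$ is available with reserve $J'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\rho$ be flat for $(\ch,C)$. All its directions are available if $\rho$ is not deep at $C$, or if one of them is available, or if $\alpha\ge3$.
\end{lemma}
\begin{proof}
Both ends of a direction have support $J$. The first case is therefore Lemma~\ref{lem:asm}(a). For deep runs, the second case is Lemma~\ref{lem:av}(b,c,e).

Let $\rho$ be deep and $\alpha\ge3$. Then $C$ is closed under exponentiation, so the number of branching nodes on some branch is beyond $C$. The counters outside $J$ are bounded at all junctions by one element of $C$. Hence two of these nodes have the same label and the same ends outside $J$. This gives a pump with a side tree in $S$ whose two gains vanish outside $J$.

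The existence of such a pump is expressed by linear equations and a connectivity condition on rule counts~\cite{Esp}. This is a sentence of Presburger arithmetic, so a standard such pump exists.

Let $w$ be the effect of a direction. Insert pumps into the side tree so that the total effect becomes a positive multiple of $w$ (Lemma~\ref{lem:pad}). The gains outside $J$ remain zero. Nest $\varepsilon T$ copies of this pump, and repeat the resulting tree a suitable standard number of times. For small $\varepsilon$ this realizes the direction with error $O(1)$.
\end{proof}

All labels of $\ch$ are at least $3$. So Lemmas~\ref{lem:flat} and~\ref{lem:av}(d), applied to the successive cuts of $\ch$, show that all sources are good for the initial parts of $\ch$. This discharges our assumption.

The rest of the proof establishes the following statement for every $C\in\cl$.
\begin{equation}\tag{$*$}
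\text{All directions of $\rho$ are available with reserve $J$.}
\end{equation}

\begin{lemma}\label{lem:res}
Statement $(*)$ holds in each of the following cases.
\begin{itemize}
\item[(a)] $\rho$ is not deep at $D$, or $\alpha$ is a limit and $\rho$ is not deep at $C$.
\item[(b)] For each $j\in J$, some direction of $\rho$ is available with reserve $\{j\}$.
\item[(c)] All subtrees and contexts of $\rho$ are good for $(\ch,C)$, for any sets $H$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Apply Lemma~\ref{lem:asm}(b), marking one witness node for each $j\in J$.

(b) If $J$ is empty, then $\rho$ is flat for $(\ch,C)$ and not deep, and Lemma~\ref{lem:flat} applies. Otherwise, adding slack beyond $C$ on $J$ makes $\rho$ flat for $(\ch,C)$, with one available direction. By Lemma~\ref{lem:flat}, every direction of $\rho$ plus any positive slack on $J$ is available. Conclude as at the end of Lemma~\ref{lem:asm}(b).

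(c) Split $\rho$ at a witness node for $j$. A direction matching $\rho$ and both parts simultaneously satisfies (b).
\end{proof}

\begin{lemma}\label{lem:ext}
Suppose the lower trees are good for the family of $\cl$. If $(*)$ holds, then $\rho$ is strongly good for $(\ch,C)$ and all its extensions.
\end{lemma}
\begin{proof}
For $(\ch,C)$ use Lemma~\ref{lem:av}(d). Suppose the claim holds for a chain $\ch'$ of length $k$, and extend it by a cut $C'$. Add to each counter a slack whose order is the largest order of that counter for $\ch'$ at a junction. Choose this slack inside $C'$. The new run $\rho'$ is flat for $\ch'$. The label of $C'$ is below $\alpha$, so by induction $(*)$ holds for $\rho'$, and $\rho'$ is strongly good for $(\ch',C')$.

Let $v$ match $\rho$ for $(\ch',C')$. For large $\kappa$, the shape $v^-=(v_1,\dots,v_k+\kappa v_{k+1})$ matches $\rho$ for $\ch'$. Realize $v^-/2$ with reserves. The shape $v-v^-/2$, plus a small slack of the chosen orders, matches $\rho'$, because $H$ consists of coordinates and functions of the effect. Realize it in the hole, taking the slack from the reserves.
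\end{proof}

\paragraph{Reduced scales.}
We shall combine many target runs, and their errors must add up to something negligible. Given a scale $t$, overspill provides a nonstandard $u$ such that, for all standard $c$,
\[t_{r-1}^{\,c}\le u\ \ (\text{if }r\ge1),\qquad u^c\le t_r,\qquad T\le F_\alpha(u^{1/c}).\]
Choose a nonstandard $\nu\le\log u$ with $u^{\nu^3}\le t_r$, and put $\Theta=T^{1/\nu^3}\ge u$. Let $t'=(\sqrt{t_0},\dots,\sqrt{t_{r-1}},u)$. Put $\tau'_j=\sqrt{\tau_j}$ for $j\in B$, and $\tau'_j=u$ otherwise.

Then $(t',m)$ is a scale for $(\ch,C)$ whenever $u^\nu\le m\le T$. For an extension by a cut with label $\beta$, the tuple $(t',x^\nu,M)$ is a scale whenever
\begin{equation}\label{eq:scale}
u\le x,\qquad x^{\nu^2}\le M\le\min(T,F_\beta(x^2)).
\end{equation}
For $u\le x\le\Theta$ this allows $M=\min(F_\beta(x),\Theta)^{\nu^2}$. For $x=\Theta$ it allows every $M$ between $\sqrt T$ and $T$.

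\section{Successor Levels}\label{sec:succ}

Let $\alpha=\beta+1$. By Lemma~\ref{lem:res}(a) we may assume that $\rho$ is deep at $D$. Then fast and available mean the same, and some vector of $K^\circ$ vanishes on $B$.

\medskip\noindent\textbf{Intuition:} With slack $m$ on $J$, the induction hypothesis raises $J$ to about $F_\beta(m)$. We nest $u$ such stages. This is possible if the small counters $B$ can be restored after each stage. If they cannot, some edge is rare, and we remove it.

\paragraph{Proof of $(*)$ when $S$ is $B$-reversible.}
First, a source with the same set $B$ that is flat for $(\ch,C)$ is good for this chain. Lemma~\ref{lem:flat} leaves only deep runs with $\alpha=2$, where $\log T\le u$.

In that case let $w$ be the effect of a direction. Take a standard tree $\lambda$, and a standard tree with the same root that contains two disjoint copies of $\lambda$. By padding, make the difference of their effects a positive multiple of $w$. Put a steering pump of variant (b) above each copy. Substitute the result into itself to form a balanced tree with effect $Tw+O(1)$. Its depth is $O(u)$. The counters of $B$ drop by at most $O(1)$, and the others stay within $O(u)$ of the segment between the ends. So the direction is fast.

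Next we construct \emph{stages}. A stage with parameters $(m,M)$ is a pump of size $O(M)$. Its outer ends are $M\omega+m(\one_J,\one_J)+O(\tau')$, and its inner ends are $(z,z)+O(\tau')$ with $z\ge\varepsilon M$ on $J$. The direction $\omega$ of $\rho$ and the constant $\varepsilon>0$ are fixed. Choose a witness junction for each $j\in J$.

If $\beta\ge2$, then $C$ is closed under $x\mapsto F_{\beta,x}(x)$. By overspill there is $s\notin C$ such that $F_{\beta,s}(s)$ is smaller than the witness values and than all values of $H$ on $\rho$ that are beyond $C$. The least $\beta$-closed cut $C'$ over $C$ containing $s$ lies below all of them. The run $\sigma=\rho+s\one_J$ is flat for $(\ch,C)$. By induction on the label, it is strongly good for $(\ch,C,C')$. This gives stages with $m=x^\nu$ for all $x$ and $M$ satisfying~\eqref{eq:scale}.

If $\beta=1$, let $s$ be half the least witness value and $\sigma=\rho+s\one_J$. All subtrees of $\sigma$ are good for $(\ch,C)$ by the first paragraph. So are its contexts: the stars in the proof of Lemma~\ref{lem:ctx} are flat for $(\ch,C)$, so only Lemma~\ref{lem:flat} and the first paragraph are needed for them. Take a direction that simultaneously matches $\rho$, the number $s$, the parts of $\sigma$ cut at the witnesses, and the differences between the witness values and $s$. Nesting one copy for each $j\in J$ doubles the slack on $J$. This gives stages with $m=\varepsilon M/2$ for $u^\nu\le M\le T$.

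Now nest stages so that the reserve of each is the slack of the next. If $\beta\ge2$, let $x_0=u$ and $x_{k+1}=\min(F_\beta(x_k),\Theta)$. Since $T\le F_\beta^{(u)}(u)$, this reaches $\Theta$ within $u$ steps. Use the stages $(x_k^\nu,x_{k+1}^{\nu^2})$ up to that point. Add a last stage with $m=\Theta^\nu$ that brings the sum of the sizes $M$ to $T$. If $\beta=1$, use the sizes $\dots,T/4,T/2$, starting near $u^\nu$. There are again at most $u$ stages.

After each stage, insert a steering pump of variant (a). It has size $O(u)$. Then a slack of $O(\tau')$ on $B$ suffices throughout, and the total effect on $B$ is zero. On the other counters the errors add up to $O(u^\nu)$, which is negligible. So $\omega$ is fast with reserve $J$, and Lemma~\ref{lem:res}(b) gives $(*)$. \qed

\paragraph{Proof of $(*)$ when $S$ is not $B$-reversible.}
Now $S$ is not a star. By Lemma~\ref{lem:rev}, some edge occurs at most $c\in D$ times on every branch of $\rho$. The \emph{height} of a subtree is the largest number of occurrences of this edge on one of its branches.

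The \emph{values} of a subtree that uses all rules are the absolute values of the forms in $H$ on its ends, and the maxima of the counters over its junctions. An interval $(a,b)$ with $a\ge a_0$ that contains no value determines a cell and a set $J$. Call it a \emph{bad gap} if not all directions in this cell are fast with reserve $J$. There are finitely many cells and sets, so this is an internal notion.

Suppose $(*)$ fails. By overspill, $\rho$ has a bad gap with $b\ge f^{(N)}(a)$ for some $N\notin D$. Put $q=N^{1/(c+1)}$. Since $D$ is closed under exponentiation, $q\notin D$. Choose a subtree $\sigma$ of least height $h$ that has a bad gap with $b\ge f^{(q^{h+1})}(a)$. Let $\cl'$ be the class of kind (S) for $f^{(q^h)}$. The bad gap of $\sigma$ is crossed by a cut of $\cl'$.

No bad gap of a subtree of smaller height is crossed by a cut of $\cl'$. Such subtrees are therefore good for the family of $\cl'$, by Lemmas~\ref{lem:av}(c), \ref{lem:res}(a) and~\ref{lem:ext}.

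Form a new grammar by adding a copy of $S$ in which the rare edge leads to the original $S$. Regard $\sigma$ as a run rooted in the copy. Its parts below the copy are good for the family of $\cl'$. The components of the copy have fewer edges than $S$. By induction, all subtrees of $\sigma$ are good for this family, and by Lemma~\ref{lem:ctx} so are its contexts. Lemma~\ref{lem:res}(c) now shows that the gap of $\sigma$ is not bad, a contradiction. \qed

\section{Limit Levels}\label{sec:lim}

Let $\alpha=\gamma+\omega^e$. In this section all sources have the same orders for $\ch$ as $\rho$. A source is \emph{bad at} $C\in\cl$ if it uses all rules and has a direction that is not fast. By Lemma~\ref{lem:res}(a), a bad source is deep at $C$.

Suppose that no subtree of a source is bad at any cut of $\cl$. Then its subtrees and contexts are good for the short family, and $(*)$ follows from Lemma~\ref{lem:res}(c). So it suffices to show that there are no bad sources. In a star, a direction with effect in $K^\circ$ is realized by repeating one standard tree, which settles stars. From now on, $S$ is not a star and $\cl$ is of kind (L).

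\medskip\noindent\textbf{Intuition:} Take a bad source with as many counters as possible that are large at both ends. One more large counter then makes everything fast, so a single growing quantity can refill all recursion parameters. The size of the gap forces $e$ nested levels of recursion. Together they compute $F_{\gamma+\omega^e}$ from $F_{\gamma'}$.

\paragraph{Choosing a bad source.}
Suppose that bad sources exist. Choose $\rho$ and $C$ so that the supports $I$ and $O$ of the start and end vectors of its directions have the largest possible intersection.

These supports are comparable. Otherwise, adding slack beyond $C$ on $I$, or on $O$, enlarges the intersection. By Lemma~\ref{lem:av}(e), both halves $(x,\frac{x+y}2)$ and $(\frac{x+y}2,y)$ of a direction would then be fast. By symmetry assume $I\subseteq O$. If possible, choose $\rho$ with $I\ne O$.

Add to $\rho$ a slack on $I$ that exceeds all numbers in $\rho$. Every bad subtree now has comparable supports, the smaller of which is $I$. If we add such a slack on any further counter outside $B$, no subtree is bad.

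\paragraph{The case $O=I$.}
Here every bad subtree has both supports equal to $I$. By Lemma~\ref{lem:flat}, some counter $j\notin I$ is beyond $C$ at a junction.

Delete the counters of $I$. Every subtree is then good for the short family. Indeed, for a bad subtree the top component of a matching shape is now zero, so goodness for $\ch$ suffices. Apply Lemma~\ref{lem:ctx} at the junction where $j$ is large. For any standard $\varepsilon>0$ we get a tree of size at most $\varepsilon T$, with negligible ends outside $I$, in which $j$ reaches $\Omega(T)$ at a junction.

At that junction insert a small multiple of a direction of $\rho$ with slack on $j$, which is fast. The resulting tree has $\Omega(T)$ leaves. Restore the counters of $I$, which this tree changes by only $O(\varepsilon T)$. For any direction $(x,y)$ of $\rho$, padding to the effect $T(y-x)$ now shows that $(x,y)$ is fast, if $\varepsilon$ is small. This is a contradiction.

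\paragraph{Constructing the nested subgraphs.}
So $O\supsetneq I$. Consider the vectors of $K^\circ$ that vanish on $B$ and are non-negative outside $I$. Choose one, $p$, with the largest support outside $I$, and scale it to be the effect of a positive balanced integer vector. Let $P$ be the union of $I$ and the support of $p$, and let $Z$ be the complement of $P$. Then $O\subseteq P$ and $B\subseteq Z$.

Both supports of every bad subtree lie in $P$. To see this, let $w$ be the effect of one of its directions. Either $w$ or $p-\varepsilon w$ is among the vectors just considered, according to which support equals $I$.

For a subgraph $\Gamma$ containing the root label of a subtree $\sigma$, the \emph{$\Gamma$-region} of $\sigma$ consists of the nodes reached from its root along edges of $\Gamma$. A \emph{branching} of the region is a node with two children in the region.

\begin{lemma}\label{lem:tower}
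There are strongly connected branching subgraphs $\Gamma_e\supseteq\dots\supseteq\Gamma_1$ of $S$, sets $B\subseteq B_i\subseteq Z$ with $B_e=B$, subtrees $\sigma_i$, and cuts $E_i\in\cl$ with the following properties.
\begin{itemize}
\item[(1)] $\Gamma_i$ is $B_i$-reversible, and $\sigma_i$ is rooted in $\Gamma_i$ and bad at $E_i$.
\item[(2)] For $i>1$, each counter of $Z\setminus B_{i-1}$ is beyond $E_i$ at an end of some node in the $\Gamma_i$-region of $\sigma_i$.
\item[(3)] The number of branchings of the $\Gamma_1$-region of $\sigma_1$ is beyond $E_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Define bad gaps as in Section~\ref{sec:succ}, but using only the cell and not the set $J$. A subtree has \emph{width} $\delta$ if it has a bad gap $(a,b)$ with $b\ge F_\delta(a)$. This is internal. At step $i=e,\dots,1$ we maintain a strongly connected subgraph $\Gamma$, a subtree $\sigma$, a notation $\delta$, a cut $E$ and a number $j\notin E$ such that:
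\begin{itemize}
\item the counters of $B_i$ stay in $E$ on the $\Gamma$-region of $\sigma$;
\item no subtree of $\sigma$ rooted outside this region has width $\delta$;
\item $\sigma$ has width $\delta+\omega^{i-1}j$.
\end{itemize}
By overspill, $\rho$ has width $\gamma'+\omega^{e-1}2j_0$ for some $j_0\notin D$. So we can start with $\Gamma=S$, $\sigma=\rho$, $E=D$, $j=j_0$ and $\delta=\gamma'+\omega^{e-1}j_0$. At step $i$ we only add multiples of $\omega^{i-1}$ to $\delta$. Hence $F_\delta\ge F_{\alpha,c}$ for all $c\in D$ throughout.

\emph{The region has many branchings.} Let $(a,b)$ be the gap of $\sigma$. Let $E'$ be the least cut that contains $a$ and is closed under all $F_{\delta+s}$ with $s$ standard. Then $b\notin E'$, so $\sigma$ is bad at $E'$. The subtrees outside the region are not bad at any cut of the class of kind (L$'$) for $\delta$.

Suppose the number of branchings lies in $E'$. Cutting the region at its branchings then splits $\sigma$ into a number of pieces that lies in $E'$. By Lemma~\ref{lem:ctx}, the pieces are good for the short family of that class. Lemma~\ref{lem:asm}(b), applied to the cells of these pieces, gives a fast direction of $\sigma$. By Lemma~\ref{lem:av}(e), all its directions are fast, a contradiction. So the number of branchings is beyond $E'$. In particular, $\Gamma$ is branching.

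\emph{Making $\Gamma$ reversible.} Suppose $\Gamma$ is not $B_i$-reversible. Since $p$ vanishes on $B_i$, Lemma~\ref{lem:rev} gives an edge whose number of occurrences on paths of the region is bounded in $E$. Delete it, and split what remains of $\Gamma$ into strongly connected components.

The height of a node of the region is the largest number of edges, on a downward path in the region, that do not lie inside one of these components. Heights are at most some $c\in E$. Put $j'=j/(c+1)\notin E$. Choose a node of the region of least height $h$ whose subtree has width $\delta+\omega^{i-1}j'(h+1)$. The root of $\sigma$ is a candidate.

Replace $\sigma$ by this subtree, $\Gamma$ by the component of its root, $\delta$ by $\delta+\omega^{i-1}j'h$, and $j$ by $j'$. The invariant holds again, and $\Gamma$ has fewer edges. After finitely many rounds, $\Gamma$ is $B_i$-reversible.

\emph{Passing to $i-1$.} Put $\Gamma_i=\Gamma$, $\sigma_i=\sigma$ and $E_i=E'$. If $i=1$, we are done. Otherwise let $B_{i-1}$ consist of the counters of $Z$ that stay in $E_i$ on the region. The number $a'=F_{\delta+\omega^{i-1}}(a)$ is beyond $E_i$, and
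\[b\ \ge\ F_{\delta+\omega^{i-1}+1}(a)\ \ge\ F_{\delta+\omega^{i-1}}(a')\ =\ F_{\delta+\omega^{i-2}a'}(a').\]
So the invariant holds for $i-1$ with $E=E_i$ and $j=a'$.
\end{proof}

\paragraph{Constructing the building blocks.}
Fix a vertex $X$ of $\Gamma_1$ and a standard tree $\lambda$ with root $X$. A tree with root $X$ is \emph{neutral with profit} $N\ge0$ if its effect is that of $\lambda$ plus $Np$.

For each $i$ and each vertex of $\Gamma_i$, fix a standard $\Gamma_i$-pump with effect in $\N p$ that has a copy of $\lambda$ on its left, reached along edges of $\Gamma_i$. Such a pump exists because $\Gamma_i$ is branching and a side tree on the right can be padded. To \emph{graft} a tree at a node is to insert this pump there, with the tree in place of $\lambda$. A \emph{site} is a node of the $\Gamma_i$-region. Grafting a neutral tree leaves the effect on $Z$ unchanged and adds at least its profit on $P\setminus I$.

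Let $u\le x\le\Theta$. We need two kinds of neutral trees.

\emph{The tree $\Base(x)$.} Add to $\rho$ a slack $s\notin C$ on $P$. Its cell and its set $J$ at $C$ are the same as for a slack exceeding all numbers in $\rho$, so $(*)$ holds for it. As in Section~\ref{sec:succ}, choose $s$ in a $\gamma'$-closed cut over $C$ that lies below all values of $H$ on $\rho$ that are beyond $C$.

By Lemma~\ref{lem:ext}, for every $M$ allowed by~\eqref{eq:scale} with $\beta=\gamma'$ we get a tree of size $O(M)$ with $\Omega(M)$ leaves. It can be run from $O(M)$ on $I$, from $x^\nu/2$ on $P\setminus I$, and from $O(\tau')$ on $Z$. Padding makes it neutral, with any prescribed profit $N=O(M)$ above a large constant multiple of $M$. The padding is non-negative on $P\setminus I$ up to $O(1)$, and it displaces $Z$ by $O(\tau')$. Let $\Base(x)$ be this tree for $M=\min(F_{\gamma'}(x),\Theta)^{\nu^2}$.

\emph{The tree $\Frame_i(x)$.} Add to $\sigma_i$ a slack on $P$ exceeding all its numbers. Then no subtree is bad, and its directions at $E_i$ vanish on $Z$. Use Lemma~\ref{lem:ctx} along paths of its $\Gamma_i$-region, with the scale $(t',x^\nu)$, and pad the result. This gives a neutral tree of size $O(x^\nu)$ that can be run from $O(x^\nu)$ on $P$ and $O(\tau')$ on $Z$. We can arrange the following.
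\begin{itemize}
\item If $i>1$, the tree has a site at which all counters of $Z\setminus B_{i-1}$ are $\Omega(x^\nu)$. Use property (2), and nest one copy for each such counter.
\item If $i=1$, the tree has $x$ sites with pairwise disjoint subtrees. By property (3), the number of branchings on some path of the region is beyond $E_1$. Count them with the extra counter of Lemma~\ref{lem:ctx}. Their other children are the sites.
\end{itemize}

\paragraph{Constructing a run of level $\alpha$.}
For $\eta=\omega^{e-1}s_e+\dots+s_1$ with coefficients at most $\Theta$, we define a neutral tree $\Plug(\eta,x)$ by recursion in the target model. Let $\Plug(0,x)=\Base(x)$.

Otherwise write $\eta=\eta_0+\omega^{i-1}$, where $i$ is least with $s_i>0$. Graft first $\Base(x)$ and then $\Frame_i(x)$ onto $\lambda$. Then graft further trees at the sites of the frame.
\begin{itemize}
\item If $i>1$, graft $\Plug(\eta_0+\omega^{i-2}x,\,x)$.
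\item If $i=1$, let $x_0=x$ and $x_{k+1}=\min(F_{\gamma'+\eta_0}(x_k),\Theta)$. Graft $\Plug(\eta_0,x_k)$ at the $k$-th site from the left, for $0\le k<x$, as long as $x_k<\Theta$.
\end{itemize}
Put a steering $\Gamma_i$-pump of variant (b) above each of these trees, so that the left gain on $B_i$ from the root is non-negative. These pumps have size $O(u)$.

This recursion follows the definition of $F_{\gamma'+\eta}$. Hence the profit of $\Plug(\eta,x)$ is at least
\[\min(F_{\gamma'+\eta}(x),\Theta)^{\nu^2}.\]
From left to right, the calls with $\eta=0$ have strictly increasing arguments, all at most $\Theta$. The recursion depth is at most $(\Theta+1)^e$. So the size is at most $\Theta^{\nu^2+O(1)}$, which is $o(\sqrt T)$.

We claim that $\Plug(\eta,x)$ can be run from any vector that has enough on $I$ to pay for the size of the tree, at least $x^\nu$ on $P\setminus I$, at least $\tau_j^{3/4}$ on each $j\in B$, and at least
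\[u^2\Big(1+\sum_{k:\ j\notin B_k}s_k\Big)\qquad\text{on each }j\in Z\setminus B.\]
The base and the frame need only $O(\tau')$ on $Z$, and completed grafts do not change $Z$. It remains to check the hypothesis at each recursive call.
\begin{itemize}
\item On $P\setminus I$, the profit of $\Base(x)$ pays for the frame and the steering. For $k\ge1$, the preceding call has added at least $x_k^{\nu^2}$.
\item On $B_i$, which contains $B$, steering has restored at least the initial values.
\item On $Z\setminus B_i$, the loss is $O(u)\le u^2$. It is matched by the decrease of $s_i$.
\item If $i>1$, the counters of $Z\setminus B_{i-1}$ have gained $\Omega(x^\nu)\ge xu^2$. This covers the new coefficient $s_{i-1}=x$.
\end{itemize}
After the call, the right side of the steering pump retraces its left side on $Z$ up to $O(1)$, because it is a nest of standard pumps with effects in $\N p$. This proves the claim.

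Now take $\Plug(\omega^{e-1}u,u)$. Its requirements outside $I$ are negligible. Since $T\le F_\alpha(u)$, its profit lies between $\Theta^{\nu^2}$ and $\sqrt T$. Follow it by a base tree with $x=\Theta$ and $M=\varepsilon T$, padded so that the total profit is $T$. This shows that $(\kappa\one_I,\kappa\one_I+p)$ is fast for some constant $\kappa$.

Finally, let $(x,y)$ be a direction of $\rho$. For small $\varepsilon$, the pair $(x,x+\varepsilon p)$ is fast by what we have just shown. The pair $(x+\varepsilon p,y)$ has its effect in $K^\circ$ and supports $P$ and $O$. It is fast by Lemma~\ref{lem:av}(e), because $\rho$ with slack on $O$ is not bad. So $(x,y)$ is fast, which contradicts the choice of $\rho$.

Hence there are no bad sources, and $(*)$ holds. With Lemma~\ref{lem:ext}, this proves Proposition~\ref{prop:main} and Theorem~\ref{thm:transfer}. \qed

\section{Conclusions}

Recursion extends the possible levels of termination time from the finite ordinals to ordinals arbitrarily high below $\omega^\omega$. It creates no growth rates between the levels, and the level of a given system remains computable. Two questions are left open. The first is the complexity of computing the level, since our algorithm is a proof search. The second is whether $n^{1/c}$ in the lower bound can be replaced by $n/c$.

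\appendix
\begin{center}{\Large Technical Appendix}\end{center}

\section{Proof of Lemma~\ref{lem:shape}}

After a change of coordinates, and after adding to $H'$ the equations of the image of $\pi$, it suffices to eliminate one coordinate $\xi$. Up to scaling, the forms involving $\xi$ are $\xi-f_i$. Let $H'$ consist of the other forms and all differences $f_i-f_j$.

Choose $i$ so that $|\xi-f_i|$ is least at $z$, and let $l$ be its order. Given a shape matching the remaining coordinates, set $\xi=f_i$ in all components. If $l>0$, add $\pm\varepsilon$ in component $l$, with the sign of $\xi-f_i$ at $z$.

Consider any $j$. If $f_i-f_j$ has order less than $l$, or order $0$, then $\xi-f_j$ has the order of $\xi-f_i$, and its sign if that order is positive. Otherwise, minimality of $|\xi-f_i|$ shows that $\xi-f_j$ has the order and sign of $f_i-f_j$. For small $\varepsilon$, the same two statements hold for the shape. \qed

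\section{Proof of Lemma~\ref{lem:pad}}

By~\cite{Esp}, a non-negative integer vector of rule multiplicities is realized by a derivation from $Y$ if it satisfies the counting equations and all its rules are reachable from $Y$ through rules in its support. So every positive balanced integer vector is realized by a pump at every nonterminal of $S$.

After scaling, $w$ is the effect of such a vector $\pi$. Let $\pi_1,\dots,\pi_s$ be a basis of the lattice of balanced integer vectors, and choose $q$ so that all $q\pi\pm\pi_i$ are positive. Up to $O(1)$, or exactly in the integer case, $b$ is the effect of some $\sum n_i\pi_i$ with $\sum|n_i|=O(|b|+1)$.

Then $N\pi-\sum n_i\pi_i$ is a sum of $O(N)$ vectors from the list $\pi,\ q\pi\pm\pi_i$. Order them so that every prefix contains each kind in the right proportion, up to $O(1)$. Insert the corresponding pumps in this order, $O(1)$ at each leaf. \qed

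\section{Proof of Lemma~\ref{lem:rev}}

The pairs of gains on $B$ at a vertex form a submonoid of a lattice. If its cone is a subspace, it is a group. Otherwise some linear form $(h,h')$ on the gains is non-positive on all these pumps and negative on one.

Since $\Gamma$ is branching, any tree rooted in $S$ occurs as a left side tree of an otherwise fixed pump. So $h\le0$ on $K$. As $h(w)=0$ and $w\in K^\circ$, the form $h$ vanishes on the span of $K$. The same holds for $h'$. Hence the contribution of a side tree depends only on its root label, and the form assigns a weight to each edge of $\Gamma$.

No cycle has positive weight, and some cycle has negative weight. After adding a potential on the vertices, all edges are non-positive and one is negative. The weight of a spine is $O(c+1)$ in absolute value, so this edge satisfies (i).

In a star the two sides are independent, and on each side the effect of any pump can be produced. Lemma~\ref{lem:pad} then gives (ii).

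In case (ii), finitely many standard pumps generate the group as a monoid. For variant (b), choose generators for the left gains that have a right side tree in $S$, and pad that tree so that each effect lies in $\N w$.

Each variant asks for a non-negative integer solution of a system of linear inequalities with a fixed matrix. The inverse of the gains of $\pi$ provides a solution, and the zero vector violates the system by $O(m)$. By Hoffman's bound~\cite{Hof}, there is a real solution of size $O(m)$. By the proximity theorem~\cite{CGST}, there is an integer solution within $O(1)$ of it. Nest the generators in proportional order. \qed

\section{Proof of Lemma~\ref{lem:av}}

Since $\rho$ is flat, we may subtract from a shape matching it for $\ch$ a small slack of size $\varepsilon\tau_j$ on each counter $j$ of positive order. The result still matches. We call this slack the \emph{cushion}. On counters of order $0$, any slack $o(t_0)$ is free.

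(a) Scaling changes $T$ by a constant factor. For nesting, give each of the two contexts half of the lower shape. The other operations are immediate.

(b) Replace the context or subtree by a standard one with the same labels. Add to each counter enough slack, of its own order, to obtain a flat run $\rho'$. This is a source, so it is good for $\ch$. Take shapes $v^\circ$, $v'$ and $\zeta$ that simultaneously match $\rho$, $\rho'$ and the removed part, and such that the effect of $v^\circ$ is the sum of the other two effects.

Let $v$ match $\rho$, and let $\omega$ be a direction of the removed part. The shape with lower components $\varepsilon\zeta$ and top component $\omega$ matches that part for $(\ch,C)$. Realize it, and beside its hole realize $\varepsilon v'$ and $v-\varepsilon v^\circ$. For small $\varepsilon$, the cushion of the last shape supplies the lower ends of the first two. The lower effects add up to that of $v$, so $\omega$ is available.

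To see that an available vector is fast, replace $t_0,\dots,t_r$ by their square roots.

(c) For $r=0$ the notions coincide. Let $r\ge1$, and let $v$ match $\rho$ for $\ch$. The effect $w$ of $v_r$ lies in $K^\circ$ and vanishes on $B$. A context realizing a fast vector has a negligible error $b$ in its effect, and $b$ lies within $O(1)$ of the span of $K$.

Put $N=\kappa(|b|+1)=o(t_r)$. Realize $v$ with $t_r$ replaced by $t_r-N$. By the leaf counter, this tree has $\Omega(t_r)$ leaves. Pad it by $Nw-b$ and place it beside the hole. The error cancels, and the cushion covers all negligible displacements.

(d) Let $v$ match $\rho$ for $(\ch,C)$. If $r=0$, then $v(t)=Tv_1$. Otherwise, for large $\kappa$, the shape $v^-=(v_1,\dots,v_r+\kappa v_{r+1})$ matches $\rho$ for $\ch$, and $v(t)=v^-(t)+(T-\kappa t_r)v_{r+1}$. In both cases use the availability of the direction $v_{r+1}$. The cushion provides the reserves of lower order.

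(e) Let $\omega_0$ be the given fast pair and $\omega$ the other pair. For small $\varepsilon$, the vector $\omega-\varepsilon\omega_0$ is non-negative and has its effect in $K^\circ$. A tree realizing $\varepsilon\omega_0$ has $\Omega(T)$ leaves. Add $T$ times the start vector of the difference as slack, and pad the tree by $T$ times the effect of the difference. \qed

\end{document}
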